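\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{yung}{Yung's theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\DEC}{\mathtt{DEC}_\tau}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Limits of Sequential Local Algorithms\\ on the Random $k$-XORSAT Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random $k$-XORSAT instance is a system $Ax=b$ of $rn$ random linear equations over $\mathrm{GF}(2)$, each involving $k$ of the $n$ variables. A sequential local algorithm fixes the variables in random order, choosing each value from a neighborhood of bounded radius. Yung (ICALP 2024) used the overlap gap property to prove that such an algorithm fails with high probability, provided that $r$ lies between the clustering and satisfiability thresholds and that enough of its steps are fair coin flips.

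We give an elementary proof that needs neither assumption. For every $k\ge3$ and $r>0$, every sequential local algorithm succeeds with probability $e^{-\Omega(n)}$.

The instance contains linearly many small trees whose leaves are all fixed before the algorithm can see the equation at the root. Adding up the equations of such a tree shows that the algorithm has to guess the right-hand side of the root. The only outside result used in this proof is McDiarmid's inequality.
\end{abstract}

\section{Introduction}

\subsection{Background}

An instance $\Phi=(A,b)$ of the $k$-XORSAT problem is a linear system $Ax=b$ over $\mathrm{GF}(2)$ with $n$ variables and $m$ equations, or \textbf{clauses}, each containing exactly $k$ variables. We write $\mathcal S(\Phi)$ for its set of solutions. In the \textbf{random instance} $\bPhi\sim\bPhi_k(n,m)$, the rows of $A$ are independent uniform vectors with exactly $k$ ones, and $b$ is uniform in $\{0,1\}^m$ and independent of $A$. We take $m=rn$, where the \emph{clause density} $r$ is fixed. An event holds \textbf{w.h.p.} if its probability tends to $1$ as $n\to\infty$.

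The \textbf{factor graph} of $\Phi$ has a node for each variable and each clause, and joins every clause to its variables. It depends only on $A$. All distances are measured in this graph. The \textbf{local neighborhood} $B_\Phi(x,R)$ is the sub-instance, rooted at the variable $x$, formed by the nodes within distance $R$ of $x$.

Gaussian elimination solves any satisfiable instance, so the interest of the problem lies in testing weaker, general-purpose algorithms. Gamarnik and Sudan \cite{GS17} introduced one such class, the \emph{sequential local algorithms}. The algorithm $\DEC$ visits the variables in random order, and a \emph{local rule} $\tau$ turns the radius-$R$ neighborhood of the current variable into the probability of setting it to $1$ (see Section~\ref{sec:algorithms}).

Yung \cite{Yun24} calls a step \emph{free} if $\tau$ returns $1/2$. The algorithm is \emph{strictly $\delta$-free} if, for some $\delta'>\delta$, w.h.p.\ it takes at least $\delta'n$ free steps. Let $r_{core}(k)<r_{sat}(k)$ be the clustering and satisfiability thresholds, and put
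\[
\mu(k,r)=(1+krQ^{k-1})\exp(-krQ^{k-1}),
\]
where $Q$ is the largest solution of $Q=1-\exp(-krQ^{k-1})$. The main result of that paper, \cite[Theorem~1]{Yun24}, is the following. The radius $R$ in it is a fixed even number.

\begin{yung}
Let $k\ge3$ and $r_{core}(k)<r<r_{sat}(k)$. If $\DEC$ is strictly $2\mu(k,r)$-free on $\bPhi\sim\bPhi_k(n,rn)$, then $\Pr[\DEC(\bPhi)\in\mathcal S(\bPhi)]\to0$ as $n\to\infty$.
\end{yung}

\subsection{Main contribution}

We give a short proof of Yung's theorem in the following stronger form.

\begin{theorem}\label{thm:main}
For any $k\ge3$, any $r>0$ and any even $R\ge0$, there is $c>0$ such that, for all large $n$ and every local rule $\tau$ of radius $R$, the random instance $\bPhi\sim\bPhi_k(n,rn)$ satisfies
\[
\Pr[\DEC(\bPhi)\in\mathcal S(\bPhi)]\le e^{-cn}.
\]
\end{theorem}

\noindent\textbf{Note.} Like Yung's theorem, this also holds for local algorithms that set all variables in parallel. See the end of Section~\ref{sec:preparation}.

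\medskip

Theorems 2 and 3 of \cite{Yun24} treat Unit Clause Propagation for $k\ge9$, and rules that compute exact marginals on trees for $k\ge13$. Theorem~\ref{thm:main} contains both. It also extends them to all $k\ge3$, as Yung expected, with no need to count free steps.

Our argument has two further consequences, neither of which is used for Theorem~\ref{thm:main}. First, the radius may grow slowly with $n$.

\begin{theorem}\label{thm:growing}
Fix $k\ge3$, $r>0$ and $0<\epsilon<2$. If $R=R(n)$ is even and $R\le(2-\epsilon)\log_{k-1}\ln n$, then for any local rules of radius $R$ we have $\Pr[\DEC(\bPhi)\in\mathcal S(\bPhi)]\le\exp(-n^{1-o(1)})$.
\end{theorem}

Second, the failure is not confined to the small components in which our main proof finds it. The \textbf{core} of an instance is the largest set of clauses in which every variable that occurs at all occurs at least twice. Yung's argument takes place in the core, and ours can be run there too.

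\begin{theorem}\label{thm:core}
Fix $k\ge3$, $r>r_{core}(k)$ and an even $R\ge0$. For any local rule $\tau$ of radius $R$, w.h.p.\ the assignment $\DEC(\bPhi)$ violates a clause of the core of $\bPhi$.
\end{theorem}

\subsection{Phase transition of random $k$-XORSAT}

The random instance is w.h.p.\ satisfiable for $r<r_{sat}(k)$ and w.h.p.\ unsatisfiable for $r>r_{sat}(k)$ \cite{DM02,PS16}. At the lower density $r_{core}(k)$, a core of linear size appears \cite{Mol05} and the solutions split into well-separated clusters \cite{IKKM15,AM15}. Below $r_{core}(k)$, peeling off variables of degree at most one finds a solution w.h.p.\ in linear time \cite{IKKM15}.

Yung conjectured that no linear-time algorithm succeeds above $r_{core}(k)$. Our results leave this open. They show that sequential local algorithms fail on both sides of $r_{core}(k)$, so their failure to find an exact solution does not by itself single out that threshold.

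\subsection{Sequential local algorithms}\label{sec:algorithms}

We use the model of \cite{GS17,Yun24}. For even $R\ge0$, a \textbf{local rule} of radius $R$ is any function $\tau$ from rooted instances of radius at most $R$ to $[0,1]$. We also allow it to depend on $n$ and on the names of the variables and clauses in its input. The \textbf{$\tau$-decimation algorithm} $\DEC$ runs as follows on input $\Phi_0=\Phi$.

\begin{enumerate}
\item Draw a uniformly random order $y_1,\dots,y_n$ of the variables and a uniform vector $U\in[0,1]^n$, independently of each other and of $\Phi$.
\item For $t=1,\dots,n$, set $\sigma(y_t)=1$ if $U_t<\tau(B_{\Phi_{t-1}}(y_t,R))$, and $\sigma(y_t)=0$ otherwise. Form $\Phi_t$ by substituting this value into $\Phi_{t-1}$: add $\sigma(y_t)$ to the right-hand side of each clause containing $y_t$, delete $y_t$, and discard any empty clauses.
\item Output $\DEC(\Phi)=\sigma$.
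\end{enumerate}

It matters that the order is independent of the instance. The peeling algorithm, for example, chooses its order from the instance and is outside this model.

\subsection{Message passing algorithms}

Belief Propagation and Survey Propagation become local rules when stopped after a bounded number of rounds, so Theorem~\ref{thm:main} applies to them. Chatterjee, Coja-Oghlan, Kang, Krieg, Rolvien and Sorkin \cite{CCK25} analyzed Belief Propagation Guided Decimation without this bound, on instances with a Poisson number of clauses. They showed that it succeeds with probability bounded away from zero when $kr<\bigl(\frac{k-1}{k-2}\bigr)^{k-2}$, and fails w.h.p.\ at higher densities. Their analysis is sharp for that algorithm, but does not cover arbitrary local rules.

\subsection{Technique}

The proof in \cite{Yun24} resamples the coins of the algorithm one at a time, in order to produce two outputs at a distance that the overlap gap property of the core forbids. It relies on the size of the core, on that overlap gap property, and on the bound of \cite{GS17} on how far the influence of one coin can spread. It then needs an interpolation, a concentration estimate and a correlation inequality.

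We fix the coins and vary $b$. A sum of clauses is an equation that every solution satisfies. Suppose that all variables of this equation are assigned before the algorithm has seen one of the summed clauses. The right-hand side of that clause is a fair bit, so the equation holds with probability $1/2$. We call such a set of clauses a \emph{trap}.

Section~\ref{sec:traps} finds linearly many disjoint traps, and Section~\ref{sec:preparation} shows that each of them halves the bound on the success probability. We compare two runs only up to the first step at which they can read different data. This is why no bound on the spread of influence is needed.

\subsection{Related works}

We know of no earlier proof of Yung's theorem other than the original. The ingredients of ours are classical. Summing parity constraints so that the variables occurring twice cancel goes back to Tseitin \cite{Tse68}, and counting tree components goes back to Erd\H{o}s and R\'enyi \cite{ER60}. Comparing inputs that look the same locally is the usual route to lower bounds for distributed algorithms \cite{Lin92}.

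The closest idea is in the lower bound of Alekhnovich, Hirsch and Itsykson \cite{AHI05} for myopic DPLL algorithms on satisfiable linear systems. There too, the algorithm errs because it commits to values before reading enough of $b$. More recently, Augustino et al.\ \cite[Appendix~B.4]{ACF26} used the early steps of a random schedule, whose neighborhoods are still untouched, to analyze sequential quantum decoders.

The overlap gap method can give conclusions that traps do not. For random $k$-SAT, Bresler and Huang \cite{BH21} show that local algorithms violate a fraction of the clauses that does not depend on the radius. Our lower bound on the density of traps tends to zero quickly as $R$ grows.

\section{Traps}\label{sec:traps}

In this section and the next, the order $y_1,\dots,y_n$ is fixed. A variable \textbf{sees} a clause if their distance in the factor graph of the input is at most $R$. For a set $S$ of clauses, let $\partial S$ be the set of variables that occur in an odd number of clauses of $S$. If an assignment $\sigma$ satisfies every clause of $S$, then adding these clauses gives
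\begin{equation}\label{eq:sum}
\bigoplus_{x\in\partial S}\sigma(x)=\bigoplus_{e\in S}b_e .
\end{equation}

\begin{definition}
A \textbf{trap} is a set $S$ of clauses, one of which is designated as its \textbf{root}, such that every variable of $\partial S$ comes strictly before every variable that sees the root.
\end{definition}

Being a trap depends on $A$ and on the order, but not on $b$.

Our traps are copies of one tree $T$. Its root is a clause, which has $k$ variables as children. Each variable at depth less than $R+1$ has one child clause, and that clause has $k-1$ new variables as children. The leaves are thus the variables at depth $R+1$. Let $s$ and $v$ be the numbers of clauses and variables of $T$. Then
\begin{equation}\label{eq:size}
s=1+k\sum_{0\le j<R/2}(k-1)^j\le3(k-1)^{R/2},\qquad v=(k-1)s+1 .
\end{equation}

Call a connected component of the factor graph \textbf{bad} if it is a copy of $T$ whose leaves all come before its other variables. \emph{The clauses of a bad component form a trap.} Indeed, each leaf occurs in one clause and each other variable in two, so $\partial S$ is the set of leaves. The leaves are at distance $R+1$ from the root, so only the other variables of the component can see it.

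To count bad components we use the following inequality.

\begin{fact}[McDiarmid \cite{McD89}]\label{fact:mcd}
Let $X$ be a function of $m$ independent random variables, and suppose that changing any one of them changes $X$ by at most $d$. Then $\Pr[X\le\E X-\lambda]\le\exp(-2\lambda^2/(md^2))$ for all $\lambda>0$.
\end{fact}

\begin{lemma}\label{lem:count}
Let $\beta=v^{-v}(r/s)^se^{-2krv}$, and suppose that $n\ge2kv$ and $m=rn\ge s$. For any fixed order, the number $X$ of bad components of $\bPhi\sim\bPhi_k(n,m)$ satisfies
\[
\Pr[X\le\beta n/2]\le\exp\Bigl(-\frac{\beta^2n}{2r(k+1)^2}\Bigr).
\]
\end{lemma}

\begin{proof}
For each choice of $v$ variables and $s$ rows of $A$, fix one way of arranging them as a copy of $T$ with the earliest variables as leaves. The $s$ rows take the prescribed values with probability $\binom nk^{-s}\ge n^{-ks}$. Independently, each other row avoids the $v$ variables with probability at least $1-kv/n\ge e^{-2kv/n}$. If all this happens we get a bad component, and different choices give different components. Since $v+s-ks=1$ by \eqref{eq:size},
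\[
\E X\ \ge\ \binom nv\binom ms n^{-ks}e^{-2krv}\ \ge\ \Bigl(\frac nv\Bigr)^v\Bigl(\frac{rn}s\Bigr)^sn^{-ks}e^{-2krv}\ =\ \beta n .
\]
Replacing one row of $A$ affects only the component containing that clause and the at most $k$ components containing its new variables. So $X$ falls by at most $k+1$, and by symmetry it rises by at most $k+1$. Apply Fact~\ref{fact:mcd} with $d=k+1$ and $\lambda=\beta n/2$.
\end{proof}

\section{Preparation of the trap method}\label{sec:preparation}

We now show that no local rule can do better than guess the right-hand sides of the roots.

\begin{lemma}\label{lem:guess}
Fix $A$, the order and $U$, and let $S_1,\dots,S_N$ be pairwise disjoint traps. For uniformly random $b$, the output of $\DEC$ satisfies all clauses of $S_1\cup\dots\cup S_N$ with probability at most $2^{-N}$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_N$ be the roots, and fix all other entries of $b$. It suffices to show that at most one of the $2^N$ ways to complete $b$ leads to an output satisfying all these clauses. Suppose that two completions $b\ne b'$ both do, with outputs $\sigma$ and $\sigma'$. Let $D$ be the set of roots at which $b$ and $b'$ differ. Let $y_t$ be the first variable that sees a clause of $D$, and let $e_j$ be such a clause. (If there is no such variable, take $t=n+1$ and any $e_j\in D$.)

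We claim that $\sigma(y_i)=\sigma'(y_i)$ for all $i<t$. Assume inductively that the two runs agree on $y_1,\dots,y_{i-1}$. Their current instances then have the same factor graph, and their right-hand sides differ only on $D$. The variable $y_i$ sees no clause of $D$, and deleting nodes cannot shorten a distance. So $\tau$ receives the same input at step $i$ of both runs, and $y_i$ gets the same value.

Since $S_j$ is a trap, $\partial S_j\subseteq\{y_1,\dots,y_{t-1}\}$. The left side of \eqref{eq:sum} for $S=S_j$ is therefore the same in both runs. The right sides differ, because the traps are disjoint and so $S_j\cap D=\{e_j\}$. This is a contradiction.
\end{proof}

The algorithm entered only through the claim that $\sigma(y_i)=\sigma'(y_i)$ for $i<t$. For a parallel local algorithm, $\sigma(x)$ is a function of $B_\Phi(x,R)$ and the coins, so the claim is immediate for any order. All our results therefore hold for these algorithms too.

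\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition on the order and on $U$, which leaves the distribution of $(A,b)$ unchanged. The matrix $A$ determines the $X$ bad components, and these give $X$ disjoint traps. As $b$ is independent of $A$, Lemma~\ref{lem:guess} bounds the success probability given $A$ by $2^{-X}$. By Lemma~\ref{lem:count}, whenever $n\ge2kv$ and $rn\ge s$,
\begin{equation}\label{eq:final}
\Pr[\DEC(\bPhi)\in\mathcal S(\bPhi)]\ \le\ \E\,2^{-X}\ \le\ 2^{-\beta n/2}+\exp\Bigl(-\frac{\beta^2n}{2r(k+1)^2}\Bigr).
\end{equation}
The constant $\beta>0$ depends only on $k$, $r$ and $R$. This proves Theorem~\ref{thm:main}, and with it Yung's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growing}]
By \eqref{eq:size}, both $s$ and $v$ are $O((\ln n)^{1-\epsilon/2})$. Hence \eqref{eq:final} applies for large $n$. Moreover $|\ln\beta|=O(v\ln v)=o(\ln n)$, so $\beta=n^{-o(1)}$.
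\end{proof}

Theorem~\ref{thm:core} is proved in Appendix~\ref{app:core}.

\begin{appendices}
\section{Proof of Theorem \ref{thm:core}: Finding traps in the core}\label{app:core}

We use two standard facts about $\bPhi\sim\bPhi_k(n,rn)$, which are needed nowhere else. The second follows from the convergence of bounded neighborhoods to a Poisson branching process.

\begin{fact}[\cite{Mol05}]\label{fact:core}
If $k\ge3$ and $r>r_{core}(k)$, there is $\gamma>0$ such that w.h.p.\ the core has at least $\gamma n$ clauses.
\end{fact}

\begin{fact}[{\cite[Chapter~9]{MM09}}]\label{fact:tree}
For any fixed $L\ge0$ and $\eta>0$ there is an integer $M$ such that, for all large $n$, the radius-$L$ neighborhood of a given clause is a tree with at most $M$ nodes with probability at least $1-\eta$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Fix $\eta>0$ and take $M$ from Fact~\ref{fact:tree} with $L=2R+2$. Call a clause \emph{tame} if its radius-$L$ neighborhood is a tree with at most $M$ nodes. The expected number of clauses that are not tame is at most $\eta rn$. By Markov's inequality and Fact~\ref{fact:core}, with probability at least $1-2r\eta/\gamma-o(1)$ the core contains at least $\gamma n/2$ tame clauses. Fix a matrix $A$ for which it does.

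Greedily choose $N\ge\gamma n/(2M)$ tame core clauses $e_1,\dots,e_N$ at pairwise distance more than $L$. Their neighborhoods $B_1,\dots,B_N$ of radius $R+1$ are disjoint trees. Every variable of a core clause lies in a second core clause. So we can grow a copy of $T$ inside $B_j$, starting from the root $e_j$ and using only core clauses. Let $S_j$ be its set of clauses. Then $\partial S_j$ is its set of leaves, which are at distance $R+1$ from $e_j$.

Now draw the order. The variables that see $e_j$ lie in $B_j$ and outside $\partial S_j$. So whether $S_j$ is a trap with root $e_j$ depends only on the relative order of the variables of $B_j$, and at least one of the at most $M!$ relative orders makes it one. Since the $B_j$ are disjoint, these relative orders are independent. Let $Y$ be the number of the sets $S_j$ that are traps. By Lemma~\ref{lem:guess}, the probability, given $A$, that the output satisfies every core clause is at most
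\[
\E\,2^{-Y}\le\Bigl(1-\frac1{2\,M!}\Bigr)^{\gamma n/(2M)}=o(1).
\]
The unconditional probability is therefore at most $2r\eta/\gamma+o(1)$. As $\eta$ was arbitrary, it tends to $0$.
\end{proof}
\end{appendices}

\end{document}
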